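\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathcal{P}^{+}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\kite}[3]{\filldraw[shift={(#1)},rotate=#2,fill=#3,draw=black!60]
  (0,0)--(0:.5)--(30:.57735)--(60:.5)--cycle;}

\title{A simple proof that a Markov partition describes the hat tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Labb\'e and Selinger showed that the hat tilings are the codings of a torus
rotation by a Markov partition with fractal boundaries. We give a simpler,
self-contained proof. Cutting each hat into two pieces reduces the validity
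of the construction to the symmetries of the fractal, with no list of
neighboring tiles. The same cut gives a proof by hand of the converse, which
previously rested on the computer-assisted analysis of hat tilings.
\end{abstract}

\section{Non-technical overview of the proof}

Labb\'e and Selinger \cite{LS} lay a triangular grid over a periodic colored
picture, and let the color under each grid point decide which hat is placed
there. Their theorem says that this produces tilings, and that, once limits
are included, it produces all the tilings in which hats outnumber their
mirror images, the anti-hats.

Our proof cuts the hat into a \emph{propeller} of six kites and a \emph{bow
tie} of two kites (Figure~\ref{fig}). The positions of these pieces can be
read from a picture made of triangles, and one sees directly that they fill
the plane. The fractal only decides which bow tie is glued to which
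propeller. Its threefold symmetry says that each propeller gets exactly one.

For the converse, regard the propellers as the nodes of a graph and the bow
ties as its links. In any tiling, this graph is governed by three families
of strips whose spacing is given by the golden ratio. Deleting the dead ends
of the graph and shortening its paths gives another graph of the same kind.
After enough repetitions, any given patch of tiles depends on the choice made
at a single node, and every such choice occurs in every tiling.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2]
  \kite{0,0}{300}{black!10}\kite{0,0}{0}{black!10}
  \kite{1,0}{60}{black!10}\kite{1,0}{120}{black!10}
  \kite{.5,.866}{180}{black!10}\kite{.5,.866}{240}{black!10}
  \kite{0,0}{60}{black!45}\kite{0,0}{240}{black!45}
  \draw[very thick,->] (0,0)--(1,0);
  \draw[very thick,->] (1,0)--(.5,.866);
  \draw[very thick,->] (.5,.866)--(0,0);
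  \node[left] at (0,0) {$z$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[scale=1.5]
  \draw[very thick] (0,0)--(2.618,0)--(1.309,2.267)--cycle;
  \draw (2.618,0)--(3.118,.866)--(.5,.866)--(1,0);
  \node at (.5,.29) {$N$}; \node at (1.56,.43) {$M$};
  \node at (2.62,.68) {\small $u-N$}; \node at (1.31,1.33) {$W$};
  \node[below] at (0,0) {$0$}; \node[below] at (1,0) {$1$};
  \node[below] at (2.618,0) {$p$}; \node[left] at (.5,.866) {$\xi$};
  \node[right] at (3.118,.866) {$u$}; \node[right] at (1.309,2.267) {$p\xi$};
\end{tikzpicture}
\caption{Left: the hat with label $+1$ and anchor $z$, cut into a propeller
(light) and a bow tie (dark). Right: the triangle $\Delta=N\cup M\cup W$ and
the parallelogram $\Pi=N\cup M\cup(u-N)$.}
\label{fig}
\end{figure}

\section{Background and related work}

The hat was discovered by Smith, Myers, Kaplan and Goodman-Strauss
\cite{SMKG}. The partition, and Theorems~\ref{thm:equal} and
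\ref{thm:markov} below, are from \cite{LS}. Validity is proved there by
reading 36 intersections of fractal regions from a figure, excluding overlaps
at three offsets, and excluding gaps by a density argument.
Proposition~\ref{prop:valid} replaces these steps.

For the converse, \cite{LS} quotes the minimality of the space of tilings.
That result combines the computer-assisted decomposition into metatiles and
supertiles \cite{SMKG} with the border forcing of Baake, G\"ahler and Sadun
\cite{BGS}; the deduction is written out in \cite{BB}.
Section~\ref{sec:min} replaces this whole chain. A reader who accepts
minimality, as in \cite{LS}, can skip that section.

The closest earlier work is by Reitebuch \cite{R}. He found the six-kite
piece, its triangular windows, the triangular lattice formed by the unflipped
hats, and the forcing of orientations along a tree. He obtains these from the
metatile substitution and pictures of its tilings, whereas we derive them from
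the shape of the tile. Our cut also corresponds to J.~Smith's hexagon and
rhomb \cite{S}. The strips in Lemma~\ref{lem:marking} are de Bruijn lines
\cite{dB}, and play the role of the Ammann bars that Akiyama and Araki
\cite{AA} drew on the turtle. The count that fixes their frequency follows
\cite{AA,S}, and their description by floor functions is a form of the
classification of Sturmian lattices \cite{AHI}. We prove what we need of all
this. The proof of Proposition~\ref{prop:min} ends with a form of border
forcing.

\section{The construction, in more detail}

\subsection{Coordinates}

Put $\xi=e^{i\pi/3}$, $\omega=\xi^2$, $\phi=(1+\sqrt5)/2$, $p=\phi^2$ and
$r=1/p$, so that $p=\phi+1=3-r$. The grid is $\Z[\xi]$. The Voronoi hexagon
of a grid point consists of six kites, one in each adjacent grid triangle.

An \emph{arrow} is a directed grid edge $z\to z+\xi^j$. Its \emph{blade} is
the pair of kites at $z$ that border this edge. A \emph{propeller} is the
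union of the blades of three arrows running around a grid triangle, called
its \emph{core}. It is positive if the arrows run counterclockwise, and
negative otherwise. A \emph{bow tie} is a pair of opposite kites in a hexagon.
The tile with anchor $z$ and label $\pm(j+1)$ consists of the propeller of
sign $\pm$ through the arrow $z\to z+\xi^j$ and the bow tie at $z$
perpendicular to that arrow. The number in a label is read cyclically in
$\{1,\dots,6\}$, and the label $0$ means no tile.

Let $\Omega$ be the set of labellings of $\Z[\xi]$ whose tiles cover each
kite exactly once. Let $\Omega^+$ consist of those in which positive tiles
have greater density than negative ones, and let $\Omega^-$ be its mirror
image.

\subsection{The hat fractal}

Let $\Delta$ be the triangle with vertices $0,p,p\xi$. We write its point
$c+a\xi$ as $(a,b,c)$, where $a+b+c=p$. As in Figure~\ref{fig}, put
\[
N=\{b>\phi\},\qquad M=\{a<1,\ b<\phi\},\qquad W=\{a>1\},\qquad u=p+\xi.
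\]
The substitution of \cite[Figure~6]{LS} replaces the trapezoid $Z=N\cup M$ by
$f_1(Z),f_2(Z),f_3(M),f_4(Z)$, and replaces $M$ by the last three of these,
where
\[
f_1(y)=\xi-r\xi y,\quad f_2(y)=1+\xi-ry,\quad
f_3(y)=1+\xi+r\bar\xi(y-\xi),\quad f_4(y)=\phi+ry.
\]
The limit is a curve from $0$ to $p$. Let $\sigma$ be $1$ between this curve
and the base $[0,p]$, and $0$ on the rest of $\Delta$. Written out, the
substitution says that
\begin{equation}\label{eq:sigma}
\sigma(a,b,c)=
\begin{cases}
0 & \text{if } a>1,\\
1-\sigma\bigl(p\,(c,\,a,\,b-\phi)\bigr) & \text{if } b>\phi,\\
1-\sigma\bigl(p\,(1-a,\,\phi-b,\,1-c)\bigr) & \text{if } a<1,\ b<\phi,\ c<1,\\
\sigma\bigl(p\,(1-b,\,\phi-c,\,1-a)\bigr) & \text{if } a<1,\ b<1,\ 1<c<\phi,\\
\sigma\bigl(p\,(a,\,b,\,c-\phi)\bigr) & \text{if } c>\phi,\\
1 & \text{if } b>1,\ c>1.
\end{cases}
\end{equation}
The four middle lines apply $f_1^{-1},\dots,f_4^{-1}$. The five gray triangles
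in the rule of \cite{LS} are the four triangles $f_k(W)$ and the triangle in
the last line. Since $4r^2<1$, the recursion stops almost everywhere.

The following symmetries are observed in \cite{LS}.

\begin{lemma}\label{lem:sym}
Outside a null set,
\textup{(a)} $\sigma(a,b,c)+\sigma(b,c,a)+\sigma(c,a,b)=1$ on $\Delta$, and
\textup{(b)} $\sigma(y)+\sigma(u-y)=1$ on $M$.
\end{lemma}

\begin{proof}
(a) If two coordinates exceed $1$, the terms are $1,0,0$ in some order. If
just one does, say $b$, then $\sigma(b,c,a)=0$, and \eqref{eq:sigma} gives
$\sigma(a,b,c)=1-\sigma(c,a,b)$ both for $b>\phi$ and for $b<\phi$. If none
does, then all exceed $\phi-1$, and the third and second lines of
\eqref{eq:sigma} give
$\sigma(a,b,c)=\sigma\bigl(p^2(1-c,1-a,1-b)\bigr)$. So the set where (a) fails
lies in a shrunken copy of itself, and is null.

(b) We have $u-f_4(y)=f_2(y)$ and $u-f_3(y)=f_3(u-y)$, and $u-f_3(W)$ is the
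triangle $\{b,c>1\}$. By \eqref{eq:sigma}, the set where (b) fails lies in its
own image under $f_3$, and is null.
\end{proof}

\subsection{Description of the partition}

Let $\Lambda=u\Z[\xi]$, and let $\Pi$ be the parallelogram with vertices
$0,p,u,\xi$. The torus $\C/\Lambda$ is tiled by the sets $\xi^j\Pi$ and
$\xi^jW$. These are three parallelograms and two triangles, since
$-\Pi=\Pi-u$ and $\omega W=W-u$. Put $S=\{\sigma=1\}$. Up to null sets, the
open atoms of the partition $\Pp$ of \cite{LS} are
\[
P_{+(j+2)}=\xi^jS,\qquad P_{-(j+5)}=\xi^j(N\setminus S),\qquad P_0=W\cup(-W).
\]
By Lemma~\ref{lem:sym}(b), the atoms with labels $\pm2,\pm5$ partition $\Pi$.

Call $x\in\C/\Lambda$ \emph{generic} if $x+\Z[\xi]$ avoids the boundaries and
null sets above and their rotations. Almost every $x$ is generic. Let $w_x(z)$
be the label of the atom containing $x+z$.

\subsection{Validity of the tiling}

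\begin{proposition}\label{prop:valid}
If $x$ is generic, then $w_x\in\Omega^+$. The same holds for any limit of
such labellings.
\end{proposition}

\begin{proof}
Call $y=x+z\in\C/\Lambda$ the position of the grid point $z$. Draw a positive
arrow $z\to z+\xi^{j+1}$ whenever $y\in\xi^j\Delta$, and a negative arrow
$z\to z+\xi^{j+4}$ whenever $y\in\xi^jN$. Comparing vertices gives
\[
\Delta+\xi=\omega\Delta+u,\qquad N-\xi=\omega^{-1}N.
\]
So each arrow of sign $\pm$ is followed by one of the same sign, turned by
$\pm120^\circ$, and the arrows form propellers. Moreover, the positions of the
three corners of a core, rotated back into $\Delta$ or $N$, form an orbit of
the threefold rotation of that triangle.

Now consider the hexagon at $z$. Up to rotation, $y\in W$ or $y\in\Pi$. Recall
that $\Delta\subset\Pi\cup W$ and $N\subset\Pi$. If $y\in W$, the triangles
containing $y$ are $\Delta,\omega\Delta,\omega^2\Delta$, and their three blades
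fill the hexagon. If $y\in\Pi$, then $y$ lies in exactly one of $\Delta$ and
$u-N$, which gives an arrow in direction $\xi$, and in exactly one of $N$ and
$u-\Delta$, which gives an arrow in direction $-\xi$. There are no other
arrows, and the two blades leave room for exactly a bow tie. Thus propellers
and bow ties tile the plane.

Since $S\subset\Delta$ and $N\setminus S\subset N$, the label $w_x(z)$ glues
the bow tie at $z$ to one of the two propellers at $z$. A positive propeller
receives a bow tie at the corners where $\sigma=1$. A negative one receives a
bow tie at the corners where $\sigma=0$, that is, where
$\sigma\circ f_1^{-1}=1$; note that $f_1(\Delta)=N$. By
Lemma~\ref{lem:sym}(a), there is exactly one such corner in either case. Hence
$w_x\in\Omega$.

Finally, $\Z[\xi]+\Lambda=\Z[\phi,\xi]$ is dense in $\C$, so the positions are
equidistributed, uniformly in $x$. In large discs the ratio of positive to
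negative tiles therefore tends uniformly to
$\operatorname{area}\Delta/\operatorname{area}N=p^2$. This property, like
that of being a tiling, passes to limits.
\end{proof}

\section{Minimality of the hat tilings}\label{sec:min}

\subsection{Markings}

Let $L=\{(i_0,i_1,i_2)\in\Z^3: i_0+i_1+i_2=0\}$, viewed as a triangular
lattice. For $m\in\Z/3\Z$, \emph{family $m$} consists of the lines on which
$i_m$ is a constant integer, and the \emph{strips} between consecutive lines.

Take real numbers $\theta_0,\theta_1,\theta_2\notin\Z[\phi]$ with sum in $p\Z$.
Give the line $i_m=i$ the coordinate $(\theta_m+i)\bmod p\in(0,p)$.
\emph{Mark} a strip if its upper line has coordinate less than $1$, and give it
that coordinate. No two marked strips are adjacent. Since $p$ is irrational
and greater than $2$, the following hold when we take one line or strip from
each family.
\begin{itemize}
\item Three lines meet in a vertex if and only if their coordinates sum to $p$
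or $2p$. We call the vertex a \emph{large node}, of \emph{type} $1$ or $2$
respectively.
\item Three marked strips meet in a face if and only if their coordinates sum
to $1$ or $2$. We call the face a \emph{small node}, of type $1$ or $2$
respectively.
\end{itemize}
The \emph{triple} of a node of type $1$ consists of these three coordinates.
For type $2$, we first subtract each coordinate from $p$ if the node is large,
and from $1$ if it is small. A node is determined by its type and triple.

A vertex $v$ of type $1$ with triple $(a,b,c)$ and $a<1$ has a \emph{link},
which we draw on the edge from $v$ to $v+(-1,1,0)$. It joins $v$ to
\begin{equation}\label{eq:link}
\text{the large node }(1-a,\,\phi-b,\,p-c)\text{ if }b<\phi,\qquad
\text{the small node }(a,\,b-\phi,\,c)\text{ if }b>\phi.
\end{equation}
The former has type $2$ and is the other endpoint of the edge. The latter has
type $1$ and has the edge as a side. The remaining links are obtained by
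permuting the families cyclically, and by exchanging the types while reversing
directions. So a large node has one link for each entry less than $1$, and a
small node has one link to each of its three corners.

These marks and types form a \emph{model}. A \emph{marking} is an assignment
of marks and types that agrees with some model on each bounded region. Its
nodes and links are defined, since they depend only on nearby marks and types.
The translations of $L$ act minimally on the torus of parameters $\theta$
modulo $p$, and a bounded part of a model is unchanged by a small change of
$\theta$. Such a part therefore occurs with uniformly bounded gaps in all
models, so
\begin{equation}\label{eq:recur}
\text{every bounded part of a marking occurs, up to translation, in every
marking.}
\end{equation}
A \emph{matching} gives each node one of its links, so that each link is used
exactly once.

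\subsection{From tilings to markings}

\begin{lemma}\label{lem:marking}
We have $\Omega=\Omega^+\cup\Omega^-$. The positive propellers, negative
propellers and bow ties of any $T\in\Omega^+$ are the large nodes, small nodes
and links of a marking, and the tiles form a matching. Each finite patch of
$T$ is determined up to translation by a bounded part of this marking and
matching.
\end{lemma}

\begin{proof}
\emph{Step 1: a triangulation.} Let $T\in\Omega$. A propeller covers its core
and one kite of each adjacent grid triangle, so cores are never adjacent. A
hexagon consists either of a bow tie and two opposite blades, or of three
blades. In the latter case the three cores alternate around the grid point,
and so have the same sign.

From each hexagon, cut off along a short diagonal every corner that is the
center of a core. The three pieces at a core form an equilateral triangle of
side $1$. What remains of a hexagon is either another such triangle or a
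quadrilateral. Cut each quadrilateral along the axis of its bow tie into two
right triangles. We obtain a triangulation with \emph{short}, \emph{middle}
and \emph{long} edges, of lengths $1/\sqrt3$, $1$ and $2/\sqrt3$.

Its vertices are the centers of the grid triangles that are not cores. If such
a triangle is adjacent to $k$ cores, then $3-k$ of its kites belong to bow
ties. Its center therefore meets $3-k$ short, $2k$ middle and $3-k$ long
edges, six in all. Making every face equilateral gives a complete, flat,
simply connected surface. So the triangulation is isomorphic to $L$.

\emph{Step 2: signed strips.} Each face is inscribed in a circle of radius
$1/\sqrt3$ around a core center or a grid point. Its \emph{spokes} are the
vectors from this center to its vertices. Put $A=e^{-i\pi/6}/\sqrt3$. We give
the spokes signs and numbers so that, for some $\epsilon=\pm1$ depending on
the face, spoke $m$ is $\epsilon\omega^mA$ if positive and
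$\epsilon\omega^m\xi A$ if negative. In an equilateral face, all spokes take
the sign of the propellers at its center. A right face contains the beginning
of one arrow. Rotate so that this arrow has direction $1$. The spokes are then
$\omega A$ (positive), $\omega^2\xi A$ (negative), and a third with the sign of
the arrow, namely $A$ or $\xi A$.

Going counterclockwise around a face, the spokes at the ends of a short side
have signs $(-,+)$, and those of a long side have signs $(+,-)$. Those of a
middle side both have the sign of the core at which it was cut. Adjacent faces
traverse their common side in opposite directions, and their centers are
symmetric about its midpoint. Hence their spokes at that side form two pairs
of opposite vectors, each pair having one sign and one number, and the faces
have opposite $\epsilon$.

We can therefore choose the isomorphism with $L$ so that spoke $m$ of each
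face points to $g+\epsilon e_m$. Here $e_m$ is the standard basis vector, and
$g\in\Z^3$ has sum $-\epsilon$ and stands for the center of the face. Along a
strip of family $m$, spoke $m$ has a constant sign, which we call the sign of
the strip. Let $F_m\colon\Z\to\Z$ increase by $1$ across the negative strips
of family $m$ and stay constant across the positive ones. Since
$\xi=1+\omega$, adding up spokes shows that each vertex or face center $g$
lies at the point
\begin{equation}\label{eq:pos}
A\sum_m\omega^m\bigl(g_m+\omega F_m(g_m)\bigr)
\end{equation}
of the tiling. No constant term is needed: all these points lie in $A\Z[\xi]$,
so it can be absorbed into the $F_m$.

Put $h(g)=\sum_mF_m(g_m)$. Modulo $\Z[\xi]$ we have $\omega A\equiv A$, and $A$
has order $3$. Thus
\begin{equation}\label{eq:mod3}
\text{the point \eqref{eq:pos} is a grid point if and only if }
h(g)+\textstyle\sum_mg_m\equiv0\pmod 3.
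\end{equation}
So on vertices $h$ is never a multiple of $3$, and it changes by at most $1$
along an edge. Adding one integer to all three $F_m$ does not alter
\eqref{eq:pos}, so we may assume that $h\in\{-2,-1\}$ on $L$.

\emph{Step 3: the golden ratio.} For $m\ne m'$, compare $h$ at the two
vertices whose coordinates in these families are $(i+n,j)$ and $(i,j+n)$. This
gives
\[
\bigl|(F_m(i+n)-F_m(i))-(F_{m'}(j+n)-F_{m'}(j))\bigr|\le1.
\]
So each $F_m$ is additive up to a bounded error, and the ratios $F_m(n)/n$
have a common limit $\alpha$. Averaging over $j=0,n,2n,\dots$ shows that any
two values of $d_m(i)=F_m(i)-\alpha i$ differ by at most $1$. In particular,
\eqref{eq:pos} is within bounded distance of a linear function of $g$, and
densities can be computed in $L$.

Each pair of strips of families $m$ and $m-1$ is crossed by exactly one common
edge. Subtracting spokes, we see that this edge is middle when the signs agree,
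and long exactly when they are $(-,+)$. A propeller corresponds to three middle
edges, and a bow tie to one long edge. Per vertex of $L$, the positive
propellers, negative propellers and bow ties thus have densities
$(1-\alpha)^2$, $\alpha^2$ and $3\alpha(1-\alpha)$. Each tile has one propeller
and one bow tie, so
\[
(1-\alpha)^2+\alpha^2=3\alpha(1-\alpha),\qquad\text{that is,}\qquad
(1-\alpha)/\alpha=p^{\pm1}.
\]
This proves $\Omega=\Omega^+\cup\Omega^-$. From now on $T\in\Omega^+$, so
$\alpha=1/(p+1)$.

As $\alpha$ is irrational, two values of $d_m$ differ by strictly less than
$1$. Comparing with the case $i+j+k=0$, we get $-3<d_0(i)+d_1(j)+d_2(k)<0$ for
all $i,j,k$. On any finite range of indices, the intervals
$(\max d_m,\,1+\min d_m)$ are therefore nonempty. Their left ends have negative
sum and their right ends have positive sum. Choose $t_m$ in these intervals
with $\sum t_m=0$ and $\theta_m=(p+1)t_m\notin\Z[\phi]$. Then
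$F_m(i)=\lfloor t_m+\alpha i\rfloor$ on this range.

\emph{Step 4: the marking.} On such a range, give the strip between the lines
$i$ and $i+1$ of family $m$ the value
\[
\beta=\theta_m+i-(p+1)F_m(i)\in(0,p+1).
\]
The next strip has value $\beta+1$ modulo $p+1$, and a strip is negative exactly
when $\beta>p$. The values of three strips with lower lines $g_0,g_1,g_2$ sum
to $\sum g_m-(p+1)h(g)$. So the strips meet in a face with $\epsilon=1$ exactly
when this sum is $p$, $2p+1$ or $3p+2$. By \eqref{eq:mod3}, the center of the
face is then a positive core center, a grid point or a negative core center,
respectively. A half-turn changes the sign of $\epsilon$ and replaces $\beta$
by $p-\beta$ modulo $p+1$. So for $\epsilon=-1$ the positive and negative cores
have sums $2p$ and $3p+1$.

Number the positive strips consecutively by $n=i-F_m(i)$. Their values are
$(\theta_m+n)\bmod p$. We may thus regard them as the lines of the model
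$\theta$, and the negative strips as its marked strips, with coordinates
$\beta-p$. By the previous paragraph, the positive and negative cores become
the large and small nodes. This identification does not depend on the range, so
it defines a marking.

It remains to find the bow ties. Crossing the side of a face that lies on a
line of family $m$ changes only the $m$th value, by $-\epsilon$ modulo $p+1$.
Start at a positive core with $\epsilon=1$ and values $(a,b,c)$, and cross its
side in family $0$. We enter the hexagon of one corner of the core. If $a>1$,
the new face has three positive strips, so it is equilateral and this hexagon
has no bow tie. If $a<1$, it is the right face $(a+p,b,c)$. Crossing its long
side leads to $(a+p,b+1,c)$. Crossing the middle side of that face leads to the
other core at this bow tie, which is
\[
(a+\phi,\,b+1,\,c)\text{ if }b<\phi,\qquad (a+p,\,b+1,\,c+p)\text{ if }b>\phi.
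\]
In terms of triples, this is \eqref{eq:link}. Up to symmetry every bow tie
arises in this way, because the two strips along a long edge cannot both be
negative. Finally, the marking locates the propellers and bow ties through
\eqref{eq:pos}, and the matching says how they are glued.
\end{proof}

\subsection{Deleting dead ends}

Call a vertex \emph{central} if it has three links, and a \emph{leaf} if it has
one. A \emph{branch} is a path that leaves a small node and continues through
nodes of degree two as far as possible. It is \emph{dead} if it ends at a leaf.

\begin{lemma}\label{lem:renorm}
Every marking determines a new marking with the following properties.
\begin{enumerate}
\item[\textup{(a)}] The new lines are the old marked strips. Two consecutive
ones are separated by one unmarked strip if the new strip between them is
marked, and by two otherwise.
\item[\textup{(b)}] The new large nodes are the old small nodes, with the same
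types. The new small nodes are the old central vertices. The new links are the
branches that are not dead.
\item[\textup{(c)}] Each old link lies on one branch. If this branch is not
dead, we call it the \emph{parent} of the link. In each family, the edge of the
link lies in the smallest closed interval containing the marked strips that
correspond to the endpoints of the parent's edge.
\end{enumerate}
A matching induces a new matching, and is determined by it.
\end{lemma}

\begin{proof}
The assertions are local, so we work in a model. After a marked strip with
coordinate $a$, the next one comes two steps later if $a>1-r$, and three steps
later otherwise. Its coordinate is $(a+r)\bmod1$. Multiplying these coordinates
by $p$ therefore gives a model that satisfies (a), and its large nodes are the
old small nodes.

By \eqref{eq:link}, one of the branches from a small node $(a,b,c)$ is
\begin{equation}\label{eq:branch}
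\begin{aligned}
(a,b,c)&\to(a,\,b+\phi,\,c)\to(\phi-a,\,1-b,\,1-c)\to(1+a,\,b,\,1-r+c)\\
&\to(1-r-a,\,p-b,\,r-c)\to(1-r-a,\,1-b,\,r-c).
\end{aligned}
\end{equation}
If $a>1-r$, it stops at the third node, which is central. If $c>r$, it stops at
the fourth, which is a leaf. Otherwise it runs to the sixth, which is small. So
it is not dead exactly when $pc<1$.

Give a central vertex $(a',b',c')$ the opposite type and the new triple
$p(1-a',1-b',1-c')$. When $pc<1$, the branch then joins $(pa,pb,pc)$ to
$(\phi-pa,\,p-pb,\,1-pc)$ if $pa<\phi$, and to $(pa-\phi,\,pb,\,pc)$ if
$pa>\phi$. This is \eqref{eq:link} for the third entry, which proves (b).

Up to cyclic permutation, the triple of any noncentral vertex has the form of
the second, third or fourth node of \eqref{eq:branch}, and any link at a central
vertex has the form of the second link. Walking backwards, we see that every
link lies on a branch.

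Suppose that the first node has type $1$, and measure positions from its three
upper lines. The four large nodes of \eqref{eq:branch} lie at
\[
(0,-1,0),\quad(1,-1,-1),\quad(1,0,-2),\quad(2,0,-3),
\]
and the first and last links are drawn on sides of the small nodes. If $c<r$,
the intervals in (c) are $[-1,3]$, $[-1,0]$ and $[-3,0]$, except that the first
is $[-1,2]$ when the branch stops at the third node. This proves (c), type $2$
being symmetric.

In a matching, the interior nodes of a branch use all of its links but one. So
exactly one end of the branch uses a link of it, and this determines the
matching along the branch. On a dead branch that end must be the leaf. The last
assertion follows.
\end{proof}

The \emph{cell} of a vertex consists of its type and the marks of the six
adjacent strips. These marks record how each entry of its triple compares with
$1$ and $\phi$.

\begin{lemma}\label{lem:choice}
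Fix a cell and one of its links. In every marking with a matching, some vertex
has this cell and is matched to this link.
\end{lemma}

\begin{proof}
By \eqref{eq:recur}, it suffices to find a model in which this choice is forced
by a bounded part of the marking. At a leaf there is no choice. A small node
$(a,b,c)$ with $a,b>r$ is a leaf of the new marking, and must use the branch
\eqref{eq:branch}. If instead $b,c>r$, it cannot use this branch. In both cases
$a<1-r$. The second and third nodes of \eqref{eq:branch} must use their forward
links in the first case and their backward links in the second. Up to symmetry,
this covers all cells with two links. It also shows that each link of a small
node can be forced. Applied to the new marking, this covers central vertices.
\end{proof}

\subsection{Every patch occurs everywhere}

\begin{proposition}\label{prop:min}
If $T,T'\in\Omega^+$, then every finite patch of $T$ has a translate in $T'$.
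\end{proposition}

\begin{proof}
Iterating Lemma~\ref{lem:renorm} gives markings and matchings of levels
$0,1,2,\dots$ for each tiling. By Lemma~\ref{lem:marking}, the patch is
determined by the level~$0$ marking on a region $|i_0|,|i_1|,|i_2|\le\rho$, and
by the matching on finitely many links there. If one of these links, or one of
its ancestors, lies on a dead branch, then a bounded part of the marking forces
how it is matched. Enlarge $\rho$ to include these parts. Call the other links
of our finite set \emph{persistent}. If there are none, we are done by
\eqref{eq:recur}. Otherwise, we show that a single node controls them all.

In each family, assign to every line an interval, its \emph{band}. At level $0$
the band of line $i$ is $\{i\}$. A line of level $n+1$ is a strip of level $n$,
and its band is the smallest interval containing the bands of its two sides.
The \emph{gap} of a strip is the interval between the bands of its sides. By
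Lemma~\ref{lem:renorm}(a), every gap of level $n+2$ contains the gap of an
unmarked strip of level $n+1$, which contains two gaps of level $n$. So we can
choose $n$ such that all gaps of level at least $n$ are longer than $2\rho$.

By Lemma~\ref{lem:renorm}(c), a persistent link lies in the interval spanned by
the bands of the endpoints of its level $n$ ancestor's edge. Hence no two of
these ancestors are separated by a strip. Two edges of a triangular lattice
that no strip separates have a common vertex. So the edges of the ancestors
either are the three sides of a face, or all contain one vertex $z$.

A link drawn along a line of family $m-1$ crosses a marked strip of family $m$.
So in the first case the face is a small node, and the ancestors are its links.
In the second case, if $z$ is a corner of a small node, all links drawn at $z$
lie on branches from that node. If $z$ is neither such a corner nor central,
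they lie on a single branch. If $z$ is central, their parents are links of one
small node, and we replace $n$ by $n+1$. Thus in every case there is a small
node $v$ of level $n$ whose branches contain all the level $n$ ancestors.

At level $n+1$ the node $v$ is a vertex. By Lemma~\ref{lem:choice}, $T'$ has a
level $n+1$ vertex $v'$ with the same cell and the same choice of link. By
Lemma~\ref{lem:renorm}(a), the level $n$ marks around $v$ and $v'$ agree in each
family as far as the next marked strip on either side. They agree one strip
further, because marked strips are never adjacent. Since $v$ and $v'$ have the
same type, a translation identifies these parts of the two markings, and also
the three branches with their matchings.

Now descend one level at a time, using Lemma~\ref{lem:renorm}. After a
translation, the level $0$ markings agree on the gaps of these strips and on
the bands of their sides, and the matchings agree on all descendants of the
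three branches. These descendants include the persistent links. The region of
agreement extends a full gap beyond any one of them, in both directions of each
family, so it contains the region $|i_0|,|i_1|,|i_2|\le\rho$. Hence $T'$
contains a translate of the patch.
\end{proof}

\section{A Markov partition for the hat tilings}

\subsection{Markov partitions}

We use the definitions of \cite{L,LS}. The group $\Z[\xi]\cong\Z^2$ acts on
$\C/\Lambda$ by translation. For a labelling $w$, let $D_n(w)$ be the open set
of all $x$ such that $x+z\in P_{w(z)}$ for every grid point with $|z|\le n$. The
symbolic system $\X$ of $\Pp$ consists of the $w$ for which every $D_n(w)$ is
nonempty. As generic points are dense, $\X$ is the closure of the set of
labellings $w_x$. The partition is a \emph{Markov partition} if $\X$ is a shift
of finite type and $\bigcap_n\overline{D_n(w)}$ is a single point for each
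$w\in\X$.

\subsection{The two theorems}

\begin{theorem}[Labb\'e--Selinger]\label{thm:equal}
$\X=\Omega^+$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:valid} gives $\X\subseteq\Omega^+$. Fix a generic $x$. By
Proposition~\ref{prop:min}, each finite patch of a tiling in $\Omega^+$ occurs
in $w_x$, so that tiling belongs to $\X$.
\end{proof}

\begin{theorem}[Labb\'e--Selinger]\label{thm:markov}
$\Pp$ is a Markov partition for the action of $\Z[\xi]$ on $\C/\Lambda$.
\end{theorem}

\begin{proof}
The shift $\Omega$ is of finite type. By Lemma~\ref{lem:marking} and
Theorem~\ref{thm:equal}, it is the disjoint union of the compact set $\X$ and
its mirror image $\Omega^-$. On a sufficiently large disc, these two subshifts
have no pattern in common. Forbidding the patterns of $\Omega^-$ on that disc
shows that $\X$ is of finite type.

For the second condition we argue as in \cite{L}. The intersection is nonempty
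by compactness. Suppose it contains $x$ and $x+t$. If $x+z$ is in the interior
of $W$, then $w(z)=0$, so $x+z+t\in\overline{P_0}$. Orbits are dense, so
$W+t\subset\overline{P_0}$. In the plane, $\overline{P_0}$ consists of the
$\Lambda$-translates of $\overline W$ and $-\overline W$. These are disjoint,
since each is surrounded by parallelograms. No translate of $W$ fits in
$-\overline W$, so $t\in\Lambda$.
\end{proof}

\subsection{Final remarks}

\begin{remark}
The branch \eqref{eq:branch} explains the shape of the fractal. Its second and
third nodes use their forward links exactly when its first node uses the
branch, and their backward links otherwise. These four relations are the four
recursive lines of \eqref{eq:sigma}.
\end{remark}

Labb\'e and Selinger ask for a Markov partition for the Spectre tilings. The
proof above suggests a first step.

\begin{question}
Can the Spectre be cut into pieces that have polygonal windows, so that its
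tilings become the matchings of a self-similar graph?
\end{question}

\begin{thebibliography}{99}

\bibitem{AA} S.~Akiyama and Y.~Araki.
An alternative proof for an aperiodic monotile.
\emph{Discrete Comput. Geom.} 74 (2025), 771--792.

\bibitem{AHI} S.~Akiyama, T.~Hamada and K.~Ito.
Revisiting Ammann bars: new aperiodic tile sets.
arXiv:2607.14693, 2026.

\bibitem{BGS} M.~Baake, F.~G\"ahler and L.~Sadun.
Dynamics and topology of the Hat family of tilings.
\emph{Israel J. Math.} 270 (2025). arXiv:2305.05639.

\bibitem{BB} J.~Batle and A.~Bednorz.
Quantum error-correcting codes from aperiodic monotiles: the Hat and the
Spectre. arXiv:2607.15326, 2026.

\bibitem{dB} N.~G. de Bruijn.
Algebraic theory of Penrose's non-periodic tilings of the plane, I, II.
\emph{Indag. Math.} 43 (1981), 39--66.

\bibitem{L} S.~Labb\'e.
Markov partitions for toral $\Z^2$-rotations featuring Jeandel--Rao Wang shift
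and model sets. \emph{Ann. H. Lebesgue} 4 (2021), 283--324.

\bibitem{LS} S.~Labb\'e and P.~Selinger.
A construction of the hat tilings by a Markov partition.
arXiv:2604.20964, 2026.

\bibitem{R} U.~Reitebuch.
Direct construction of aperiodic tilings with the hat monotile.
arXiv:2306.06512, 2023.

\bibitem{SMKG} D.~Smith, J.~S. Myers, C.~S. Kaplan and C.~Goodman-Strauss.
An aperiodic monotile. \emph{Comb. Theory} 4(1) (2024).

\bibitem{S} J.~Smith.
Turtles, Hats and Spectres: aperiodic structures on a rhombic tiling.
arXiv:2403.01911, 2024.

\end{thebibliography}
\end{document}
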